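\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\F}{\mathcal{F}_{\gamma,\lambda}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dvg}{div}

\title[Large mass minimizers are balls]{A short proof that large mass minimizers are balls
for integrable nonlocal potentials}
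\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the liquid drop model in $\R^n$ with a nonnegative, radial, integrable kernel whose
first moment is below the critical value. Pegon proved that minimizers of large mass exist, are
connected, have a regular reduced boundary, and approach a ball. We obtain all of this from one
inequality, valid for every set of finite perimeter, which shows that \textsl{the ball is the
unique minimizer}. The inequality comes from a linear first order differential inequality for the
spherical mean of the covariogram, together with the Fusco--Julin form of the isoperimetric
inequality. The argument involves no minimizing sequence and no study of the regularity of
minimizers. It also removes the smoothness and decay assumptions under which Goldman, Merlet and
Pegon had proved the minimality of large balls.
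\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq2$, and let $G\in L^1(\R^n)$ be nonnegative and radial. The subject of this paper is the
Gamow-type problem
\begin{equation}\label{orig}\tag{$\star$}
\min\Big\{P(E)+\gamma\iint_{E\times E}G(x-y)\dd x\dd y~:~|E|=m\Big\}
\end{equation}
when the mass $m$ is large. Here $P$ is the perimeter and $\gamma\geq0$ measures the strength of
the repulsion. Our aim is to give a simple proof of the main results of Pegon \cite{Peg} on this
problem, under the same hypotheses.

\subsection*{Reformulation of the problem}
Let $B$ be the open unit ball. As in \cite{Peg}, set
\[
\Per_G(E):=\iint_{E\times E^{\mathrm c}}G(x-y)\dd x\dd y,\qquad
G_\lambda(x):=\lambda^{n+1}G(\lambda x),\qquad
\F:=P-\gamma\Per_{G_\lambda}.
\]
The double integral in \eqref{orig} equals $m\|G\|_{L^1}-\Per_G(E)$. Hence, if $m=\lambda^n|B|$,
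a dilation by $1/\lambda$ turns \eqref{orig} into
\begin{equation}\label{pb}\tag{$\mathrm P_{\gamma,\lambda}$}
\min\big\{\F(E)~:~|E|=|B|\big\}.
\end{equation}

\subsection*{General assumptions and results}
Let $\kappa:=\fint_{\Sph}(\sigma\cdot e)_+\dd\sigma$, where $e$ is any unit vector (this is
$\mathbf K_{1,n}/2$ in the notation of \cite{Peg}). Our standing assumptions are:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $G(x)=g(|x|)$ for a measurable function $g:(0,\infty)\to[0,\infty)$;
\item\label{H2} $G\in L^1(\R^n)$ and $\kappa\int_{\R^n}|x|G(x)\dd x=1$.
\end{enumerate}
By dominated convergence, they imply
\[
\theta(\lambda):=\frac1\lambda\int_{\{|x|<2\lambda\}}|x|^2G(x)\dd x\longrightarrow0
\qquad\text{as }\lambda\to\infty.
\]

\begin{mainthm}\label{thmA}
There is a constant $C_0=C_0(n)$ such that, for every $\lambda>0$ and every set of finite
perimeter $E$ with $|E|=|B|$,
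\begin{equation}\label{eq:main}
\Per_{G_\lambda}(E)-\Per_{G_\lambda}(B)\leq\big(1+C_0\theta(\lambda)\big)\big(P(E)-P(B)\big).
\end{equation}
Consequently, if $\gamma<1$, there is $\lambda_e=\lambda_e(n,\gamma,G)$ such that for
$\lambda>\lambda_e$ the minimizers of \eqref{pb} are exactly the translates of $B$, up to
negligible sets.
\end{mainthm}

The last assertion was conjectured in \cite{Peg}. It was known under additional assumptions on $G$
\cite{MP,GMP} and, as far as we know, it is new under \ref{H1} and \ref{H2} alone. It immediately
gives parts (i) and (ii) of the next statement, which gathers Theorems~A and~B of \cite{Peg}.

\begin{mainthm}[Pegon]\label{thmB}
Let $\gamma<1$.
\begin{enumerate}[label=(\roman*)]
\item For $\lambda>\lambda_e$, the minimum in \eqref{pb} is attained. Every minimizer is
essentially connected, and its reduced boundary is of class $C^{1,1/2}$.
\item There is a function $\eta(\lambda)\to0$ such that, for $\lambda>\lambda_e$, every minimizer
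satisfies $\overline B_{1-\eta(\lambda)}\subseteq E\subseteq B_{1+\eta(\lambda)}$, up to a
translation and a negligible set.
\item Extend $\F$ and $P$ by $+\infty$ outside the class of indicator functions of sets of finite
perimeter and volume $|B|$. Then $\F$ $\Gamma$-converges to $(1-\gamma)P$ in $L^1(\R^n)$ as
$\lambda\to\infty$.
\end{enumerate}
\end{mainthm}

For completeness, we also reprove Theorem~C of \cite{Peg}, which identifies $\gamma=1$ as the
stability threshold. Only there do we use the further hypotheses of that paper:
\begin{enumerate}[label=(H\arabic*),start=3]
\item\label{H3} $G(x)=o(|x|^{\alpha-n})$ as $x\to0$, for some $\alpha>0$;
\item\label{H4} as $|x|\to\infty$, $G(x)=o(|x|^{-3})$ if $n=2$, and $G(x)=o(|x|^{-n-\beta})$ for
some $\beta>0$ if $n\geq3$;
\item\label{H5} $G\in C^1(\R^n\setminus\{0\})$.
\end{enumerate}

\begin{mainthm}[Pegon]\label{thmC}
Under \ref{H1}--\ref{H5}, the ball $B$ is a volume-constrained stationary set for $\F$. For
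$\lambda$ larger than a threshold depending on $n$, $\gamma$ and $G$, it is stable if $\gamma<1$,
and it is unstable, hence not a minimizer, if $\gamma>1$.
\end{mainthm}

The idea behind Theorem~\ref{thmA} is the following. The nonlocal term sees $E$ only through the
mean volume $u_E(s)$ of the intersection of $E$ with its translates by vectors of length $2s$. Both
$u_E$ and $u_E'$ can be expressed as integrals, over $x\in\partial E$, of weighted means of
$\ind_E$ on the sphere $\partial B_{2s}(x)$. We take the linear combination of the two whose
weight, when $x=\nu_E(x)$, is positive exactly inside the unit ball tangent to $E$ at $x$.
Replacing $E$ by this tangent ball can then only increase the mean, up to an error of order
$|x-\nu_E(x)|^2$. The isoperimetric deficit controls the total error. What remains is a linear
differential inequality for $u_B-u_E$, in which the kernel does not appear.

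\subsection*{Outline of the paper}
Section~\ref{sec:context} states the isoperimetric inequality that we use and reviews earlier
proofs. Section~\ref{sec:prelim} contains two applications of the divergence theorem.
Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:min}, and Theorem~\ref{thmC} in
Section~\ref{sec:stab}.

\subsection*{Notation}
The letter $C$ stands for constants depending only on $n$. We write $B_r$ for the open ball of
radius $r$ centered at $0$, $\hat x:=x/|x|$, and $\fint\cdots\dd\sigma$ for the mean over
$\sigma\in\Sph$. The orthogonal projection onto $\sigma^\perp$ and the nearest point projection
onto $\overline B_2$ are
\[
p_\sigma x:=x-(x\cdot\sigma)\sigma,\qquad Y(x):=\min(|x|,2)\,\hat x,\quad Y(0):=0.
\]
Both are $1$-Lipschitz. The only purpose of $Y$ is to handle unbounded sets.

A set $E$ of finite perimeter and finite volume is identified with its set of points of density
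one. Its reduced boundary is $\partial^*E$ and its outer normal is $\nu=\nu_E$. Integrals over
$\partial^*E$ are taken in the variable $x$, with respect to $\mathcal H^{n-1}$. By mollification
and cut-off, the divergence theorem holds on $E$ for bounded Lipschitz fields. Our reference for
these notions is \cite{Mag}. When $|E|=|B|$, we set
\[
\delta(E):=P(E)-P(B).
\]

\section{Motivation and context}\label{sec:context}

\subsection{No repulsion: the isoperimetric inequality}
The isoperimetric inequality says that $\delta(E)\geq0$, with equality only for balls. Fusco, Maggi
and Pratelli \cite{FMP} showed that $\delta(E)$ controls the squared $L^1$ distance from $E$ to a
ball, and this is the form used in \cite{Peg}. We use the following refinement instead.

\begin{thm}[Fusco--Julin {\cite[Theorem 1.1]{FJ}}]\label{thm:FJ}
Every set of finite perimeter $E$ with $|E|=|B|$ satisfies, after a suitable translation,
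\begin{equation}\label{eq:FJ}
\int_{\partial^*E}(1-\hat x\cdot\nu)=\frac12\int_{\partial^*E}|\nu-\hat x|^2\leq C\delta(E).
\end{equation}
\end{thm}

Apart from textbook facts, this is the only result quoted in the proofs of Theorems~\ref{thmA}
and~\ref{thmB}. It is not elementary, since its proof uses the classical regularity theory for the
perimeter, but it involves no kernel and no nonlocal energy.

\subsection{Weak repulsion: small masses}
For small masses, balls are known to be minimizers for Riesz kernels \cite{KM,FFMMM} and for more
general decreasing kernels \cite{CFP}. We borrow from Julin \cite{Jul}, who treated the Coulomb
kernel, the idea of using Theorem~\ref{thm:FJ} to compare an arbitrary set directly with the ball.
For small masses it suffices to bound the nonlocal deficit by \textsl{some} multiple of
$\delta(E)$. To reach every $\gamma<1$ at large mass, the multiple has to tend to $1$, and this is
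the point of \eqref{eq:main}. For comparisons of deficits involving fractional perimeters, whose
kernels are homogeneous, see \cite{DNRV} and the recent preprints \cite{Frac1,Frac2}.

\subsection{Integrable kernels: large masses}
In \cite{Peg}, minimizing sequences are confined to a ball by means of \cite{FMP}, a truncation
lemma and scaling estimates. A second cutting argument gives the inner inclusion in
Theorem~\ref{thmB}(ii), and regularity is deduced from the theories of Rigot \cite{Rig} and
Tamanini \cite{Tam}. Stability is proved with spherical harmonics and Bourgain--Brezis--Mironescu
estimates on the sphere. More recently, existence has been studied by Cheng, Daneri and Runa
\cite{CDR} through concentration-compactness, and by Bronsard, DeMason and Topaloglu \cite{BDT} for
the Yukawa kernel.

The minimality of large balls was proved by Merlet and Pegon \cite{MP} in the plane, and by
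Goldman, Merlet and Pegon \cite{GMP} in all dimensions. The latter proof combines the results of
\cite{Peg}, a Fuglede-type expansion from \cite{MP}, and a $C^{1,\alpha}$-regularity theory for
$\F$ which is uniform in $\lambda$. It requires bounds on $\nabla G$ and a finite moment of order
larger than $n$. None of these steps is needed below.

\subsection{The covariogram}
The link between the covariogram and the perimeter is classical; see Galerne \cite{Gal}. The
spherical mean of the covariogram was used to study energies such as $\F$ by Kn\"upfer and Shi
\cite{KS} and by Brazke, Kn\"upfer and Marciniak-Czochra \cite{BKM}, and our proof of
Theorem~\ref{thmB}(iii) follows their point of view. Lemma~\ref{lem:tangent} is a perturbed form of
the bathtub principle \cite[Theorem 1.14]{LL}. The use of a two-point vector field adapted to
spheres was suggested by H\'elein's calibration proof of the isoperimetric inequality \cite{Hel}.
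The ingredient that we have not found in the literature is the differential inequality
\eqref{eq:ode}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Position and normal}
On the unit sphere, the position and the normal coincide. We first restate Theorem~\ref{thm:FJ} in
these terms.

\begin{lem}\label{lem:Y}
If $|E|=|B|$ and \eqref{eq:FJ} holds, then
\[
\int_{\partial^*E}Y\cdot\nu\geq P(B)-C\delta(E)
\qquad\text{and}\qquad
\int_{\partial^*E}|Y-\nu|^2\leq C\delta(E).
\]
\end{lem}

\begin{proof}
Write $r=|x|$. Let $f$ be bounded and Lipschitz on $[0,\infty)$, and let $c\in\R$. We apply the
divergence theorem to $f(r)\hat x$ on $E$ and on $B$. (To deal with the origin, multiply by
$\min(1,r/\eps)$ and let $\eps\to0$.) Since $|E|=|B|$, we get
\begin{equation}\label{eq:radial}
\int_{\partial^*E}f(r)\,\hat x\cdot\nu-f(1)P(B)
=\int_{\R^n}(\ind_E-\ind_B)\Big[f'(r)+\frac{n-1}{r}f(r)-c\Big]\dd x.
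\end{equation}
Set $w:=|1-1/r|$. For $f=1$ and $c=n-1$, this identity reads
\[
(n-1)\int_{E\triangle B}w\dd x=\int_{\partial^*E}(1-\hat x\cdot\nu)-\delta(E),
\]
so that $\int_{E\triangle B}w\leq C\delta(E)$.

Now let $\rho:=\min(r,2)$. For $f=\rho$ and $c=n$, the bracket in \eqref{eq:radial} vanishes if
$r<2$, and its modulus is at most $n\leq2nw$ if $r>2$. This proves the first estimate. For
$f=(\rho-1)^2$ and $c=0$, the modulus of the bracket is $|2r+(n-1)(r-1)|\,w\leq(n+3)w$ if $r<2$,
and $(n-1)/r\leq(n-1)w$ if $r>2$. Hence $\int_{\partial^*E}(\rho-1)^2\,\hat x\cdot\nu\leq
C\delta(E)$. The second estimate follows from this, from \eqref{eq:FJ}, and from the identity
\[
|Y-\nu|^2=(\rho-1)^2\,\hat x\cdot\nu+(\rho^2+1)(1-\hat x\cdot\nu).\qedhere
\]
\end{proof}

\subsection{Nonlocal perimeters and the covariogram}
For a set $E$ of finite volume, the covariogram and its spherical mean are
\[
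c_E(h):=|E\cap(E+h)|,\qquad u_E(s):=\fint c_E(2s\sigma)\dd\sigma\quad(s\geq0).
\]
By Fubini's theorem and \ref{H1},
\begin{equation}\label{eq:per}
\Per_{G_\lambda}(E)=\int_{\R^n}G_\lambda(h)\big(|E|-c_E(h)\big)\dd h
=\int_{\R^n}G_\lambda(h)\big(|E|-u_E(|h|/2)\big)\dd h.
\end{equation}

\begin{lem}\label{lem:cov}
Let $E$ have finite perimeter and finite volume. Then $u_E$ is Lipschitz and, for a.e.\ $s>0$,
\begin{align}
-u_E'(s)&=2\int_{\partial^*E}\fint\ind_E(x-2s\sigma)\,\sigma\cdot\nu\dd\sigma,\label{eq:du}\\
(n-1)u_E(s)&\geq2\int_{\partial^*E}\fint\ind_E(x-2s\sigma)\,Y(p_\sigma x)\cdot\nu\dd\sigma.
\label{eq:u}
\end{align}
Equality holds in \eqref{eq:u} when $E=B$.
\end{lem}

\begin{proof}
The function $c_E=\ind_E*\ind_{-E}$ is continuous, and its distributional gradient is the bounded
function
\[
(D\ind_E*\ind_{-E})(h)=-\int_{\partial^*E}\ind_E(x-h)\,\nu.
\]
Thus $c_E$ is Lipschitz, and \eqref{eq:du} follows by differentiating under the mean.

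Since $|\partial^*E|=0$, Fubini's theorem gives
$\mathcal H^{n-1}(\partial^*E\cap(\partial^*E+h))=0$ for a.e.\ $h$. For such $h$, the reduced
boundary of $E\cap(E+h)$ consists, up to an $\mathcal H^{n-1}$-null set, of the part of
$\partial^*E$ lying in $E+h$ and the part of $\partial^*E+h$ lying in $E$, each with its own normal
\cite[Theorem 16.3]{Mag}. Write $h=2s\sigma$ and $X:=Y\circ p_\sigma$. As $X(x+h)=X(x)$, the
divergence theorem yields
\[
\int_{E\cap(E+h)}\dvg X\dd x=\int_{\partial^*E}\big(\ind_E(x-h)+\ind_E(x+h)\big)\,X\cdot\nu.
\]
The field $X$ is $1$-Lipschitz and constant in the direction $\sigma$. Hence $\dvg X\leq n-1$, with
equality in $B$, where $X=p_\sigma$. Taking the mean over $\sigma$ and using
$p_{-\sigma}=p_\sigma$, we obtain \eqref{eq:u} and the equality case.
\end{proof}

\section{Existence and shape of large mass minimizers}\label{sec:min}

\subsection{Comparison with the tangent ball}
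Fix $s\in(0,1)$ and $\nu\in\Sph$. For $y\in\R^n$ and $\sigma\in\Sph$, we set
\[
t:=\sigma\cdot\nu,\qquad \ell_y(\sigma):=(1-s^2)\,\sigma\cdot\nu-s\,(p_\sigma y)\cdot\nu.
\]
The coefficients are chosen so that
\begin{equation}\label{eq:factor}
\ell_\nu=(1-s^2)t-s(1-t^2)=(t-s)(1+st)
\end{equation}
has the sign of $t-s$. Note that $t>s$ means precisely that $\nu-2s\sigma\in B$. We also set
\[
a:=(1-s^2)\fint t\,\ind_{\{t>s\}}\dd\sigma\in[0,\kappa],\qquad
b:=s\fint(1-t^2)\,\ind_{\{t>s\}}\dd\sigma\in[0,s].
\]
These two numbers depend only on $n$ and $s$.

\begin{lem}\label{lem:tangent}
For every $y\in\R^n$ and every measurable $\chi:\Sph\to[0,1]$,
\[
\fint\chi\,\ell_y\dd\sigma\leq a-b\,y\cdot\nu+Cs^2|y-\nu|^2,
\]
with equality if $y=\nu$ and $\chi=\ind_{\{t>s\}}$.
\end{lem}

\begin{proof}
We have $(p_\sigma y)\cdot\nu=y\cdot p_\sigma\nu$. The vector
$s\fint\ind_{\{t>s\}}\,p_\sigma\nu\dd\sigma$ is invariant under the orthogonal maps fixing $\nu$,
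and its component along $\nu$ is $b$, so it equals $b\nu$. Therefore
\[
\fint\ind_{\{t>s\}}\,\ell_y\dd\sigma=a-b\,y\cdot\nu.
\]
Let $\eps:=s|y-\nu|$, so that $|\ell_y-\ell_\nu|\leq\eps|p_\sigma\nu|=\eps\sqrt{1-t^2}$. By
\eqref{eq:factor}, the functions $\chi-\ind_{\{t>s\}}$ and $\ell_\nu$ have opposite signs. Hence
\[
(\chi-\ind_{\{t>s\}})\,\ell_y\leq\big(|\ell_y-\ell_\nu|-|\ell_\nu|\big)_+
\leq\eps\sqrt{1-t^2}\;\ind_{\{|\ell_\nu|\leq\eps\}}.
\]
Again by \eqref{eq:factor}, the condition $|\ell_\nu|\leq\eps$ forces $|t-s|\leq2\eps$ if
$t\geq-\frac12$, and $1+t\leq1+st\leq2\eps$ if $t<-\frac12$. It thus confines $t$ to a set of
length at most $6\eps$. The variable $t$ has density $c_n(1-t^2)^{(n-3)/2}$ on $(-1,1)$, and
$n\geq2$, so the mean of the right-hand side is at most $6c_n\eps^2$.
\end{proof}

\subsection{Minimality of the ball}

\begin{prp}\label{prp:key}
There is $C_0=C_0(n)$ such that every set of finite perimeter $E$ with $|E|=|B|$ satisfies
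\[
u_B(s)-u_E(s)\leq2(\kappa s+C_0s^2)\,\delta(E)\qquad\text{for all }s\in[0,1).
\]
\end{prp}

\begin{proof}
The statement is invariant under translations, so we may assume \eqref{eq:FJ}. Set
\[
Lu:=(1-s^2)u'+(n-1)s\,u.
\]
\textit{Step 1.} We bound $L(u_B-u_E)$. By Lemma~\ref{lem:cov}, for a.e.\ $s\in(0,1)$,
\begin{equation}\label{eq:L}
-\tfrac12Lu_E\leq\int_{\partial^*E}\fint\ind_E(x-2s\sigma)
\big[(1-s^2)\sigma-sY(p_\sigma x)\big]\cdot\nu\dd\sigma.
\end{equation}
When $E=B$, this is an equality, $x=\nu$, and the integrand is $\ind_{\{t>s\}}\ell_\nu$. Thus
\[
-\tfrac12Lu_B=(a-b)P(B).
\]
For general $E$, observe that $|Y(p_\sigma x)-p_\sigma Y(x)|\leq4|Y(x)-\nu|^2$. Indeed, the
left-hand side vanishes if $|x|\leq2$; otherwise it is at most $4$, while $|Y(x)-\nu|\geq1$. The
integrand in \eqref{eq:L} is therefore at most
$\ind_E(x-2s\sigma)\,\ell_{Y(x)}(\sigma)+4s|Y(x)-\nu|^2$. Applying Lemma~\ref{lem:tangent} at each
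point of $\partial^*E$, and then Lemma~\ref{lem:Y} together with $0\leq b\leq s$, we find
\[
-\tfrac12Lu_E\leq\int_{\partial^*E}\big(a-b\,Y\cdot\nu+Cs|Y-\nu|^2\big)
\leq aP(E)-bP(B)+C_0s\,\delta(E)
\]
for some $C_0=C_0(n)$. Subtracting the identity for $B$ and using $a\leq\kappa$ gives
\begin{equation}\label{eq:ode}
L(u_B-u_E)\leq2(\kappa+C_0s)\,\delta(E)\qquad\text{a.e.\ in }(0,1).
\end{equation}
\textit{Step 2.} We integrate \eqref{eq:ode}. Let $\psi(s):=\kappa s+C_0s^2$. On $(0,1)$,
\[
L\psi\geq(1-s^2)\psi'+s\psi=\kappa+2C_0s-C_0s^3\geq\kappa+C_0s.
\]
Hence the Lipschitz function $z:=u_B-u_E-2\delta(E)\psi$ satisfies $Lz\leq0$ a.e. This says that
$(1-s^2)^{-(n-1)/2}z$ is nonincreasing on $[0,1)$. Since $z(0)=|B|-|E|=0$, we conclude that
$z\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For $s\geq1$ we have $u_B(s)=0\leq u_E(s)$. By \eqref{eq:per}, Proposition~\ref{prp:key} and
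\ref{H2},
\[
\Per_{G_\lambda}(E)-\Per_{G_\lambda}(B)
\leq\delta(E)\int_{B_2}\big(\kappa|h|+C_0|h|^2\big)G_\lambda(h)\dd h
\leq\big(1+C_0\theta(\lambda)\big)\delta(E),
\]
which is \eqref{eq:main}. If $\gamma<1$, choose $\lambda_e$ such that
$C_0\theta(\lambda)\leq(1-\gamma)/2$ for all $\lambda>\lambda_e$. For these $\lambda$,
\[
\F(E)-\F(B)\geq\frac{1-\gamma}{2}\,\delta(E),
\]
and the right-hand side is positive unless $E$ is a translate of $B$.
\end{proof}

\begin{rmk}
Only the first moment of $G$ was used, and not its integrability. Proposition~\ref{prp:key} also
shows that every nonnegative radial $K\in L^1_{\mathrm{loc}}(\R^n)$ satisfies
\[
\iint_{B\times B}K(x-y)\dd x\dd y-\iint_{E\times E}K(x-y)\dd x\dd y
\leq C\delta(E)\int_{B_2}|h|K(h)\dd h.
\]
After rescaling, this gives the minimality of balls of small mass for all such kernels.
\end{rmk}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence}

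\begin{proof}[Proof of Theorem~\ref{thmB}]
For $\lambda>\lambda_e$, the minimizers are the unit balls, which are smooth and connected. This
proves (i), and (ii) holds with any function $\eta$ with values in $(0,1)$ that tends to $0$.

For (iii), let $E$ have finite perimeter and finite volume. Integrating \eqref{eq:du}, we get
\[
q_E(s):=\frac{|E|-u_E(s)}{2s}
=\int_{\partial^*E}\int_0^1\fint\ind_E(x-2s\tau\sigma)\,\sigma\cdot\nu\dd\sigma\dd\tau,
\]
so that $0\leq q_E\leq\kappa P(E)$. At each $x\in\partial^*E$, De Giorgi's blow-up theorem
\cite[Theorem 15.5]{Mag} says that $y\mapsto\ind_E(x-2sy)$ converges locally in measure to
$\ind_{\{y\cdot\nu>0\}}$ as $s\to0$. Hence $q_E(s)\to\kappa P(E)$. By \eqref{eq:per},
$\Per_{G_\lambda}(E)=\int|x|G(x)\,q_E\big(\frac{|x|}{2\lambda}\big)\dd x$, and we recover the known
facts \cite{Dav}
\begin{equation}\label{eq:limit}
\Per_{G_\lambda}(E)\leq P(E),\qquad\lim_{\lambda\to\infty}\Per_{G_\lambda}(E)=P(E).
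\end{equation}
The first gives $\F\geq(1-\gamma)P$. The liminf inequality follows, because $P$ is lower
semicontinuous and the indicator functions of sets of volume $|B|$ form a closed subset of
$L^1(\R^n)$. The second shows that constant sequences are recovery sequences.
\end{proof}

\section{Stability of the ball}\label{sec:stab}

\subsection{First and second variations}
Call a family $E_t=\Phi_t(B)$ \textsl{admissible} if $\Phi_t$ is the flow of a field in
$C^\infty_c(\R^n;\R^n)$ and $|E_t|=|B|$ for small $|t|$. Under \ref{H1}--\ref{H5}, the function
$t\mapsto\F(E_t)$ is twice differentiable at $0$ \cite[Theorem 6.1]{FFMMM}. The ball is
\textsl{stationary} if the first derivative at $0$ vanishes for all admissible families, and
\textsl{stable} if, in addition, the second derivative at $0$ is always nonnegative. We shall not
need the general formulas for these derivatives.

\subsection{The stability threshold}

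\begin{proof}[Proof of Theorem~\ref{thmC}]
\textit{Step 1. Stationarity.} Let $(E_t)$ be admissible. The smooth function $t\mapsto P(E_t)$ has
a local minimum at $0$, so its derivative vanishes there. The function $f_t:=\ind_{E_t}-\ind_B$ has
zero integral and is supported in an annulus of width $O(|t|)$ around $\partial B$. The potential
$U:=G_\lambda*\ind_B$ is continuous and radial. If $U_0$ denotes its value on $\partial B$, then
\[
\Per_{G_\lambda}(B)-\Per_{G_\lambda}(E_t)=\int_{\R^n}f_t\,\big[2(U-U_0)+G_\lambda*f_t\big]\dd x.
\]
Since $G_\lambda\in L^1$, the bracket tends to $0$ uniformly on the annulus. The integral is thus
$o(t)$, and $B$ is stationary.

\textit{Step 2. Stability for $\gamma<1$.} For $\lambda>\lambda_e$, the ball is a minimizer by
Theorem~\ref{thmA}, and is therefore stable.

\textit{Step 3. Instability for $\gamma>1$.} Let $A:=\operatorname{diag}(1,-1,0,\dots,0)$. For
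small $|t|$, the ellipsoids $E_t:=e^{tA}B$ form an admissible family, generated by any field in
$C_c^\infty$ equal to $Ax$ on $B_2$. We have $c_{E_t}(h)=c_B(e^{-tA}h)$. Slicing the intersection
of two balls gives
\[
u_B'=-2\kappa P(B)\,k,\qquad k(s):=(1-s^2)_+^{(n-1)/2},
\]
since $\kappa P(B)$ is the volume of the unit ball of $\R^{n-1}$. Set
$N_t(\sigma):=|e^{-tA}\sigma|$ and $\varphi(r):=\kappa P(B)\,r^{n+1}g(r)$, so that
$\int_0^\infty\varphi(r)\frac{\mathrm dr}{r}=1$ by \ref{H2}. In polar coordinates, \eqref{eq:per}
becomes
\[
\Per_{G_\lambda}(E_t)=P(B)\fint\Psi_\lambda(N_t)\dd\sigma,\qquad\text{where}\quad
\Psi_\lambda(0)=0,\quad
\Psi_\lambda'(\tau)=\int_0^\infty k\Big(\frac{\tau r}{2\lambda}\Big)\varphi(r)\frac{\mathrm dr}{r}.
\]
We have $0\leq\Psi_\lambda'\leq1$ and $\Psi_\lambda'\to1$ pointwise as $\lambda\to\infty$. In
particular, \eqref{eq:limit} gives $P(E_t)=P(B)\fint N_t\dd\sigma$.

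The function $k$ is absolutely continuous, and $\varphi$ extends continuously to $[0,\infty)$ by
\ref{H3} and \ref{H5}. By Fubini's theorem, $\Psi_\lambda$ is therefore $C^2$ on $(0,\infty)$, with
\[
\Psi_\lambda''(\tau)
=\int_0^\infty\frac{r}{2\lambda}\,k'\Big(\frac{\tau r}{2\lambda}\Big)\varphi(r)\frac{\mathrm dr}{r}
=\frac1\tau\int_0^1k'(s)\,\varphi\Big(\frac{2\lambda s}{\tau}\Big)\dd s.
\]
Dominated convergence shows that $\Psi_\lambda''(1)\to0$ as $\lambda\to\infty$. For $n\geq3$, we
use the first expression, as $sk'(s)$ is bounded and tends to $0$ with $s$. For $n=2$, we use the
second, as $\varphi$ is then bounded and vanishes at infinity by \ref{H4}. Denoting by dots the
derivatives in $t$ at $t=0$, we conclude that
\[
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\F(E_t)
=P(B)\fint\Big[\big(1-\gamma\Psi_\lambda'(1)\big)\ddot N-\gamma\Psi_\lambda''(1)\dot N^2\Big]\dd\sigma
\;\xrightarrow{\lambda\to\infty}\;(1-\gamma)P(B)\fint\ddot N\dd\sigma.
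\]
Finally, $\ddot N=2|A\sigma|^2-(\sigma\cdot A\sigma)^2\geq|A\sigma|^2$. The limit is thus negative
when $\gamma>1$, and $B$ is unstable for all large $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} D. Brazke, H. Kn\"upfer and A. Marciniak-Czochra: $\Gamma$-limit for a sharp
interface model related to pattern formation on biomembranes, arXiv:2207.01974.

\bibitem{BDT} L. Bronsard, K. DeMason and I. Topaloglu: The liquid drop model with a Yukawa
potential: existence of minimizers and sharp stability of the ball, arXiv:2608.19340.

\bibitem{CFP} D. Carazzato, N. Fusco and A. Pratelli: Minimality of balls in the small volume
regime for a general Gamow type functional, arXiv:2009.03599.

\bibitem{CDR} X. Cheng, S. Daneri and E. Runa: On the existence of minimizers for the generalized
liquid drop model, arXiv:2610.40500.

\bibitem{Dav} J. D\'avila: On an open question about functions of bounded variation,
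\textit{Calc. Var. Partial Differential Equations} \textbf{15} (2002), 519--527.

\bibitem{DNRV} A. Di Castro, M. Novaga, B. Ruffini and E. Valdinoci: Nonlocal quantitative
isoperimetric inequalities, \textit{Calc. Var. Partial Differential Equations} \textbf{54} (2015),
2421--2464.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini: Isoperimetry and stability
properties of balls with respect to nonlocal energies, \textit{Comm. Math. Phys.} \textbf{336}
(2015), 441--507.

\bibitem{FJ} N. Fusco and V. Julin: A strong form of the quantitative isoperimetric inequality,
\textit{Calc. Var. Partial Differential Equations} \textbf{50} (2014), 925--937; arXiv:1111.4866.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli: The sharp quantitative isoperimetric inequality,
\textit{Ann. of Math.} \textbf{168} (2008), 941--980.

\bibitem{Gal} B. Galerne: Computation of the perimeter of measurable sets via their covariogram.
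Applications to random sets, \textit{Image Anal. Stereol.} \textbf{30} (2011), 39--51.

\bibitem{GMP} M. Goldman, B. Merlet and M. Pegon: Uniform $C^{1,\alpha}$-regularity for
almost-minimizers of some nonlocal perturbations of the perimeter, arXiv:2209.11006.

\bibitem{Hel} F. H\'elein: In\'egalit\'e isop\'erim\'etrique et calibration,
\textit{Ann. Inst. Fourier} \textbf{44} (1994), 1211--1218.

\bibitem{Jul} V. Julin: Isoperimetric problem with a Coulomb repulsive term,
\textit{Indiana Univ. Math. J.} \textbf{63} (2014), 77--89.

\bibitem{KM} H. Kn\"upfer and C. B. Muratov: On an isoperimetric problem with a competing nonlocal
term II: the general case, \textit{Comm. Pure Appl. Math.} \textbf{67} (2014), 1974--1994.

\bibitem{KS} H. Kn\"upfer and W. Shi: Second order expansion for the nonlocal perimeter functional,
arXiv:2110.12378.

\bibitem{LL} E. H. Lieb and M. Loss: \textit{Analysis}, 2nd ed., American Mathematical Society
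(2001).

\bibitem{Mag} F. Maggi: \textit{Sets of finite perimeter and geometric variational problems},
Cambridge University Press (2012).

\bibitem{MP} B. Merlet and M. Pegon: Large mass rigidity for a liquid drop model in 2D with kernels
of finite moments, arXiv:2106.02442.

\bibitem{Peg} M. Pegon: Large mass minimizers for isoperimetric problems with integrable nonlocal
potentials, arXiv:2003.01165.

\bibitem{Rig} S. Rigot: Ensembles quasi-minimaux avec contrainte de volume et rectifiabilit\'e
uniforme, \textit{M\'em. Soc. Math. Fr.} \textbf{82} (2000).

\bibitem{Tam} I. Tamanini: \textit{Regularity results for almost minimal oriented hypersurfaces in
$\R^n$}, Quaderni del Dipartimento di Matematica dell'Universit\`a di Lecce (1984).

\bibitem{Frac1} Balls maximize fractional perimeter at fixed perimeter, preprint,
arXiv:2612.14454.

\bibitem{Frac2} A sharp fractional perimeter inequality and a comparison of isoperimetric deficits,
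preprint, arXiv:2612.22544.

\end{thebibliography}

\end{document}
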